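\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cat}{G\text{-}\mathbf{Cat}}
\newcommand{\GrCat}{G\text{-}\mathbf{GrCat}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\To}{\Rightarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\inv}{^{-1}}
\newcommand{\act}[1]{\,{}^{#1}\!}

\begin{document}

\title[A short proof of Cohen-Montgomery duality]
{A short proof of the 2-categorical\\ Cohen-Montgomery duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

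\begin{abstract}
For a group $G$, Asashiba proved that orbit categories and smash products
give strictly 2-adjoint, mutually quasi-inverse 2-functors between linear
categories with a $G$-action and $G$-graded linear categories.
We give a short self-contained proof of this theorem with all of its
strictness assertions. Both kinds of 1-morphisms are identified with
strictly degree-preserving functors. The unit, its naturality and the
triangle identities then follow from a unique lifting property of the counit.
\end{abstract}

\maketitle

\section{Introduction}

We fix a group $G$ and a commutative ring $\Bbbk$.
Algebras, categories and functors are $\Bbbk$-linear, and categories
carrying an action or a grading are small.

The subject begins with the following duality between skew group algebras
and smash products, due to Cohen and Montgomery \cite{CoMo}.

\begin{thm}
Suppose that $|G|=n<\infty$. Then $(A*G)\#G\cong M_n(A)$ for every algebra
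$A$ on which $G$ acts, and $(B\#G)*G\cong M_n(B)$ for every $G$-graded
algebra $B$.
\end{thm}

For arbitrary groups and for categories, the two constructions become the
orbit category $\cC/G$ and the smash product $\cB\#G$; see
\cite{CiMa,Ke,As1}. Asashiba \cite{As2} made them into 2-functors between
2-categories $\Cat$ and $\GrCat$ and proved the next two theorems.
The precise form of the first is Theorem \ref{main} below.

\begin{thm}\label{short}
There is a strict $2$-adjunction $?/G\dashv{?\#G}$ whose unit and counit
are pseudonatural equivalences.
\end{thm}

\begin{thm}\label{homs}
The following hold pseudonaturally in $\cC,\cC'\in\Cat$ and
$\cB,\cB'\in\GrCat$, and $(3)$ is strictly $2$-natural.
\begin{enumerate}
\item $\cC\simeq(\cC/G)\#G$ in $\Cat$;
\item $\cB\simeq(\cB\#G)/G$ in $\GrCat$;
\item $\Cat(\cC,\cB\#G)\cong\GrCat(\cC/G,\cB)$;
\item $\Cat(\cC,\cC')\simeq\GrCat(\cC/G,\cC'/G)$;
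\item $\GrCat(\cB,\cB')\simeq\Cat(\cB\#G,\cB'\#G)$.
\end{enumerate}
\end{thm}

The proof in \cite{As2}, on which applications such as \cite{Gr,AsPa} rest,
takes from \cite{As1} the theory of $G$-coverings and the equivalences
$\cC\to(\cC/G)\#G$ and $\cB\to(\cB\#G)/G$. It writes down four
transformations $\ep,\ep',\om,\om'$, examines each separately, and leaves
the triangle identities to the reader. Our purpose is to prove the same
theorem from the definitions alone, deriving three of these transformations
from the remaining one. There are three steps:
\begin{itemize}
\item equivariant functors $\cC\to\cC'$ are exactly the strictly
degree-preserving functors $\cC/G\to\cC'/G$ (Lemma \ref{orbit}), so that the
whole problem lies in $\GrCat$;
\item every 1-morphism into $\cB$ has exactly one strictly degree-preserving
lift along the projection $\om'_\cB\colon(\cB\#G)/G\to\cB$
(Lemma \ref{lift}); and
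\item $\om$ is the lift of the identity, $\ep$ is a special case of $\om$,
and $\ep'$ is a conjugate of $\om'$ (Section \ref{proof}).
\end{itemize}
In this way the two halves of the duality become one. No covering theory
and no general theorem on 2-categories is used, and all coherence conditions
are proved.

The ingredients have the following precedents. The transformations we obtain
are those of \cite{As2} (Remark \ref{explicit}). Lemma \ref{orbit} is a graded
form of the universal property of $\cC/G$ in \cite[Corollary 2.7]{As1}, and
the fact that the functor underlying $\om'_\cB$ is fully faithful is in
\cite[\S5]{As1}. The closest relative of Lemma \ref{orbit} is Davies's
2-equivalence \cite[\S4]{Da} between graded categories with shifts and module
categories over $G$, which also restricts to degree $1$ but does not involve
degree adjusters. Brundan and Ellis \cite{BrEl} compare supercategories with
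$\Pi$-categories in a similar way, and our description of $(\cB\#G)/G$ is
analogous to their $\Pi$-envelope. For generalizations, which we do not
treat, see Tamaki \cite{Ta} (the adjunction for diagrams of enriched
categories) and the book \cite{As3} (pseudo-actions).

We fix the 2-categorical terminology. All 2-categories and 2-functors are
strict. Horizontal composition is written by juxtaposition and vertical
composition by $\bullet$. A \emph{pseudonatural transformation}
$\sigma\colon F\To F'$ (a ``2-natural transformation'' in \cite{As2}) consists
of 1-morphisms $\sigma_X\colon FX\to F'X$ and 2-isomorphisms
$\sigma_h\colon\sigma_Y(Fh)\To(F'h)\sigma_X$ for $h\colon X\to Y$, such that
\begin{gather}
\sigma_{h'}\bullet\sigma_Y(F\theta)=(F'\theta)\sigma_X\bullet\sigma_h
\qquad(\theta\colon h\To h'),\label{N1}\\
\sigma_{kh}=(F'k)\sigma_h\bullet\sigma_k(Fh),\qquad\sigma_{\id}=\id.\label{N2}
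\end{gather}
It is \emph{strictly $2$-natural} if all $\sigma_h$ are identities.
Composites are given by $(\tau\sigma)_h=\tau_h\sigma_X\bullet\tau_Y\sigma_h$.
A \emph{modification} from $\sigma$ to $\sigma'\colon F\To F'$ is a family
$m_X\colon\sigma_X\To\sigma'_X$ with
\begin{equation}\label{M}
\sigma'_h\bullet m_Y(Fh)=(F'h)m_X\bullet\sigma_h .
\end{equation}
We write $\sigma\cong\sigma'$ if there is an invertible one.

Sections 2 and 3 recall the two 2-categories. Sections 4 and 5 contain the
two lemmas. In Section 6 we define the 2-functors and state the main theorem,
and in Section 7 we prove it.

\section{The 2-category $\Cat$}

The definitions in this section and the next are those of \cite{As2}.

\begin{dfn}
(1) An object of $\Cat$ is a \emph{$G$-category}: a category $\cC$ on which
$G$ acts by automorphisms. We write $x\mapsto ax$ and $f\mapsto\act{a}f$ for
the action of $a\in G$.

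(2) A 1-morphism is a \emph{$G$-equivariant functor}
$E=(E,\rho)\colon\cC\to\cC'$: a functor $E$ with isomorphisms
$\rho_{a,x}\colon aEx\to E(ax)$ such that
\begin{equation}\label{eqv}
\rho_{a,y}\act{a}(Ef)=E(\act{a}f)\,\rho_{a,x},\qquad
\rho_{b,ax}\act{b}\rho_{a,x}=\rho_{ba,x}
\end{equation}
for all $f\colon x\to y$ and $a,b\in G$. It is \emph{strictly}
$G$-equivariant if all $\rho_{a,x}$ are identities. The composite
$(E',\rho')(E,\rho)$ is $E'E$ with the isomorphisms
\begin{equation}\label{comp}
E'(\rho_{a,x})\,\rho'_{a,Ex}.
\end{equation}

(3) A 2-morphism $(E,\rho)\To(E',\rho')$ between parallel 1-morphisms is a
natural transformation $\eta\colon E\To E'$ with
\begin{equation}\label{cell}
\rho'_{a,x}\act{a}\eta_x=\eta_{ax}\,\rho_{a,x}
\end{equation}
for all $a$ and $x$. These are composed as natural transformations.
\end{dfn}

\begin{rmk}\label{unit}
In the presence of \eqref{eqv}, all $\rho_{a,x}$ are invertible if and only
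if all $\rho_{1,x}$ are identities. For $\rho_{1,x}$ is idempotent; and if
$\rho_1=\id$, then the second equation shows that $\act{a}\rho_{a\inv,ax}$ is
inverse to $\rho_{a,x}$.
\end{rmk}

\section{The 2-category $\GrCat$}

\begin{dfn}
(1) An object of $\GrCat$ is a \emph{$G$-graded category}: a category $\cB$
with decompositions $\cB(x,y)=\bigoplus_{a\in G}\cB^a(x,y)$ such that
$\cB^b(y,z)\cB^a(x,y)\subseteq\cB^{ba}(x,z)$. The elements of $\cB^a(x,y)$,
including $0$, are said to have \emph{degree} $a$. As in a graded ring,
identities have degree $1$.

(2) A 1-morphism is a \emph{degree-preserving functor}
$(H,r)\colon\cA\to\cB$: a functor $H$ with a family of elements $r_x\in G$
($x\in\cA$), the \emph{degree adjuster}, such that $Hf$ has degree
$r_y\inv ar_x$ whenever $f\colon x\to y$ has degree $a$. The composite
$(H',r')(H,r)$ is $H'H$ with the adjuster $x\mapsto r_xr'_{Hx}$.

(3) A 2-morphism $(H,r)\To(I,s)$ is a natural transformation
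$\theta\colon H\To I$ such that each $\theta_x$ has degree $s_x\inv r_x$.
These are composed as natural transformations.
\end{dfn}

\begin{ntn}
A 1-morphism $H=(H,1)$ with constant adjuster $1$ is called \emph{strictly
degree-preserving}, or just \emph{strict}. The strict 1-morphisms are closed
under composition. We denote by $\Str(\cA,\cB)$ the full subcategory of
$\GrCat(\cA,\cB)$ that they form.
\end{ntn}

\section{Orbit categories}

\begin{dfn}[\cite{CiMa,Ke,As1}]
The \emph{orbit category} $\cC/G$ of a $G$-category $\cC$ is the graded
category with the objects of $\cC$ and with $(\cC/G)^a(x,y)$ a copy of
$\cC(ax,y)$. The copy of $f$ is written $f\psi_{a,x}$, and composition is
\begin{equation}\label{rule}
(g\psi_{b,y})(f\psi_{a,x}):=(g\act{b}f)\psi_{ba,x}.
\end{equation}
\end{dfn}

We identify $\cC$ with the degree $1$ part of $\cC/G$ and put
$\psi_{a,x}:=\id_{ax}\psi_{a,x}\colon x\to ax$. Then $f\psi_{a,x}$ is an
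actual composite, and for $f\colon x\to y$ in $\cC$ we have
\begin{equation}\label{rel}
\psi_{1,x}=\id_x,\qquad \psi_{a,y}f=\act{a}f\,\psi_{a,x},\qquad
\psi_{b,ax}\psi_{a,x}=\psi_{ba,x}.
\end{equation}
In particular $\psi_{a,x}$ has the inverse $\psi_{a\inv,ax}$, of degree
$a\inv$.

\begin{rmk}
In \cite[Definition 5.1]{As2} a morphism $x\to y$ is written as a row and
column finite matrix $(f_{b,a}\colon ax\to by)$ with
$f_{cb,ca}=\act{c}f_{b,a}$. Such a matrix is freely determined by its finitely
supported row $(f_{1,a})_a$, and $f\mapsto\sum_af_{1,a}\psi_{a,x}$ turns the
matrix product into \eqref{rule}. So only the notation differs.
\end{rmk}

\begin{lem}\label{orbit}
For $G$-categories $\cC$ and $\cC'$ there is an isomorphism of categories
$O\colon\Cat(\cC,\cC')\to\Str(\cC/G,\cC'/G)$ given by
\begin{equation}\label{O}
(OE)x=Ex,\quad(OE)(f\psi_{a,x})=(Ef)\,\rho_{a,x}\psi_{a,Ex},\quad
(O\eta)_x=\eta_x.
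\end{equation}
In particular, $E$ is strictly $G$-equivariant if and only if
$(OE)\psi_{a,x}=\psi_{a,Ex}$ for all $a$ and $x$.
\end{lem}

\begin{proof}
A strict functor $H\colon\cC/G\to\cC'/G$ amounts to its degree $1$ part
$E\colon\cC\to\cC'$ together with morphisms
$u_{a,x}=H\psi_{a,x}\colon Ex\to E(ax)$ of degree $a$ satisfying
\[
u_{1,x}=\id,\qquad u_{a,y}\,Ef=E(\act{a}f)\,u_{a,x},\qquad
u_{b,ax}u_{a,x}=u_{ba,x}.
\]
Indeed, these equations are the images of \eqref{rel}, and conversely they
make $f\psi_{a,x}\mapsto(Ef)u_{a,x}$ respect identities and \eqref{rule}.
Now $u_{a,x}=\rho_{a,x}\psi_{a,Ex}$ for a unique $\rho_{a,x}$ in $\cC'$.
Substitute this, move each $\psi$ to the right by \eqref{rel}, and cancel it.
The three equations become $\rho_{1,x}=\id$ and \eqref{eqv}. By
Remark \ref{unit}, $O$ is thus well defined and bijective on objects.

A 2-morphism $OE\To OE'$ is a family of morphisms $\eta_x\colon Ex\to E'x$ of
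degree $1$, hence in $\cC'$, which is natural for the morphisms of $\cC$ and
for the $\psi_{a,x}$. The latter condition reads
$\rho'_{a,x}\psi_{a,E'x}\eta_x=\eta_{ax}\rho_{a,x}\psi_{a,Ex}$, and the same
cancellation turns it into \eqref{cell}.
\end{proof}

\section{Smash products}

\begin{dfn}[\cite{CiMa,As1}]
The \emph{smash product} $\cB\#G$ of a graded category $\cB$ has objects
$x^{(a)}$ for $x\in\cB$ and $a\in G$, morphisms
\[
(\cB\#G)(x^{(a)},y^{(b)}):=\cB^{b\inv a}(x,y),
\]
and the composition of $\cB$. It is a $G$-category by $cx^{(a)}:=x^{(ca)}$ and
$\act{c}f:=f$.
\end{dfn}

Put $T\cB:=(\cB\#G)/G$. Then
\[
(T\cB)(x^{(a)},y^{(b)})=\bigoplus_{c\in G}\cB^{b\inv ca}(x,y)\,\psi_{c,x^{(a)}},
\]
and each homogeneous part of $\cB(x,y)$ occurs here exactly once.
Since $\act{c}f=f$, the rule \eqref{rule} shows that
\[
Q\colon T\cB\to\cB,\qquad x^{(a)}\mapsto x,\qquad f\psi_{c,x^{(a)}}\mapsto f
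\]
is a functor. It is fully faithful, and for $u\colon x^{(a)}\to y^{(b)}$,
\begin{equation}\label{deg}
u\text{ has degree }c\iff Qu\text{ has degree }b\inv ca.
\end{equation}
Thus $T\cB$ is just $\cB$ with its objects repeated and its degrees shifted.
Setting $q(x^{(a)}):=a$, we obtain a 1-morphism
\[
\om'_\cB:=(Q,q)\colon T\cB\to\cB.
\]

\begin{lem}\label{lift}
For graded categories $\cA$ and $\cB$, composition with $\om'_\cB$ is a fully
faithful functor $\GrCat(\cA,T\cB)\to\GrCat(\cA,\cB)$, and it restricts to an
isomorphism $\Str(\cA,T\cB)\cong\GrCat(\cA,\cB)$.
\end{lem}

\begin{proof}
Let $(K,t),(K',t')\colon\cA\to T\cB$. Their composites with $\om'_\cB$ have
adjusters $r_x=t_xq(Kx)$ and $r'_x=t'_xq(K'x)$. As $Q$ is fully faithful,
$\theta\mapsto Q\theta$ is a bijection from the natural transformations
$K\To K'$ to those $QK\To QK'$. By \eqref{deg}, $\theta_x$ has degree
$(t'_x)\inv t_x$ if and only if $Q\theta_x$ has degree $(r'_x)\inv r_x$.
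This proves the first assertion.

Given $(H,r)\colon\cA\to\cB$, the equation $\om'_\cB(K,1)=(H,r)$ says that
$Kx=(Hx)^{(r_x)}$ and $QKf=Hf$. These conditions define a unique functor $K$
because $Q$ is fully faithful, and $K$ is strict by \eqref{deg}.
\end{proof}

\section{2-functors}

\subsection{Orbit 2-functor}
We define $O={?/G}$ by $O\cC:=\cC/G$ and \eqref{O}. This is
\cite[Definition 7.1]{As2}, where $OE$ is specified by the same values on
$\cC$ and on the $\psi_{a,x}$. We have
\[
(OE')(OE)\psi_{a,x}=E'(\rho_{a,x})\,\rho'_{a,Ex}\,\psi_{a,E'Ex},
\]
so $(OE')(OE)=O(E'E)$ by \eqref{comp}, and clearly $O(\id)=\id$. Since $OE$
extends $E$ and $O\eta$ has the components of $\eta$, both compositions of
2-morphisms are preserved. Hence $O$ is a 2-functor.

\subsection{Smash 2-functor}
As in \cite[Definition 7.3]{As2}, we define $S={?\#G}$ by $S\cB:=\cB\#G$ and,
for $h=(H,r)$ and $\theta\colon(H,r)\To(I,s)$, by
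\[
(Sh)x^{(a)}:=(Hx)^{(ar_x)},\qquad(Sh)f:=Hf,\qquad
(S\theta)_{x^{(a)}}:=\theta_x.
\]
This makes sense because $Hf$ has degree $(br_y)\inv(ar_x)$ for
$f\colon x^{(a)}\to y^{(b)}$, and $\theta_x$ has degree $(as_x)\inv(ar_x)$.
The formulas commute with the action, so $Sh$ is strictly $G$-equivariant and
$S\theta$ satisfies \eqref{cell}. They respect identities and all
compositions, the only point being $(ar_x)r'_{Hx}=a(r_xr'_{Hx})$. Hence $S$
and $T:=OS$ are 2-functors.

\subsection{Main theorem}
The following is \cite[Theorem 7.5]{As2}. There (3) and (4) are stated for
the components, and (5) is drawn as two pasting diagrams.

\begin{thm}\label{main}
The $2$-functors $O={?/G}$ and $S={?\#G}$ are mutually quasi-inverse
$2$-equivalences, and $O$ is strictly left $2$-adjoint to $S$, in the following
sense. There are pseudonatural transformations
\begin{gather*}
\ep\colon\id_{\Cat}\To SO,\qquad\ep'\colon SO\To\id_{\Cat},\\
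\om\colon\id_{\GrCat}\To OS,\qquad\om'\colon OS\To\id_{\GrCat}
\end{gather*}
such that, for all $\cC\in\Cat$ and $\cB\in\GrCat$,
\begin{enumerate}
\item $\ep$ and $\om'$ are strictly $2$-natural;
\item $\ep'_\cC$ is strictly $G$-equivariant and $\om_\cB$ is strictly
degree-preserving;
\item $\om'\om=\id$ and $\om\om'\cong\id$;
\item $\ep'\ep=\id$ and $\ep\ep'\cong\id$; and
\item $\om'_{O\cC}(O\ep_\cC)=\id_{O\cC}$ and
$(S\om'_\cB)\ep_{S\cB}=\id_{S\cB}$.
\end{enumerate}
\end{thm}

Before proving it we deduce Theorem \ref{homs}.

\subsection{Proof of Theorem \ref{homs}}
The equivalences (1) and (2) are $\ep_\cC$ and $\om_\cB$.
The isomorphism (3) is the composite
\[
\Gamma\colon\Cat(\cC,S\cB)\cong\Str(O\cC,T\cB)\cong\GrCat(O\cC,\cB),
\qquad E\mapsto\om'_\cB(OE)
\]
of Lemmas \ref{orbit} and \ref{lift}. It is linear, and it is strictly
2-natural because $\om'$ is. The functors in (4) and (5) are $O$ and $S$ on
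hom-categories, which are 2-natural by 2-functoriality. They are equivalences
because $OE=\Gamma(\ep_{\cC'}E)$ and $\Gamma(Sh)=h\om'_\cB$, likewise for
2-morphisms, and $\ep_{\cC'}$ and $\om'_\cB$ are equivalences. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

Below, $h=(H,r)\colon\cB\to\cB'$ and $\theta\colon h\To h'$ are in $\GrCat$,
while $E=(E,\rho)\colon\cC\to\cC'$ and $\eta\colon E\To E'$ are in $\Cat$.

\subsection{$\om'\colon OS\To\id$}
Both $\om'_{\cB'}(Th)$ and $h\om'_\cB$ send $x^{(a)}$ to $Hx$, send
$f\psi_{c,x^{(a)}}$ to $Hf$, and have the adjuster $x^{(a)}\mapsto ar_x$.
Both $\om'_{\cB'}(T\theta)$ and $\theta\om'_\cB$ have the component $\theta_x$
at $x^{(a)}$. Thus $\om'$ is strictly 2-natural:
\begin{equation}\label{nat}
\om'_{\cB'}(Th)=h\om'_\cB,\qquad\om'_{\cB'}(T\theta)=\theta\om'_\cB.
\end{equation}

\subsection{$\om\colon\id\To OS$}
By Lemma \ref{lift} there is a unique strict $\om_\cB\colon\cB\to T\cB$ with
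$\om'_\cB\om_\cB=\id_\cB$. It sends $x$ to $x^{(1)}$. In each of
\[
\om_h\colon\om_{\cB'}h\To(Th)\om_\cB,\qquad
\Xi_\cB\colon\om_\cB\om'_\cB\To\id_{T\cB},
\]
the source and the target have the same composite with $\om'$, namely $h$
(by \eqref{nat}) and $\om'_\cB$ respectively. So Lemma \ref{lift} lets us
define $\om_h$ and $\Xi_\cB$ as the unique 2-isomorphisms whose composites
with $\om'$ are identities.

By the same lemma, \eqref{N1} and \eqref{N2} for $\om$ and \eqref{M} for $\Xi$
may be tested after composing with $\om'$ on the left. By \eqref{nat}, both
sides of \eqref{N1} then become $\theta$, and every factor in \eqref{N2} and
\eqref{M} becomes an identity. Hence $\om$ is pseudonatural and $\Xi$ is an
invertible modification. As $(\om'\om)_h=\om'_{\cB'}\om_h=\id$, this
proves (3).

\subsection{$\ep\colon\id\To SO$}
The 1-morphism $\om_{O\cC}\colon O\cC\to O(SO\cC)$ is strict, so
Lemma \ref{orbit} gives a unique $\ep_\cC\colon\cC\to SO\cC$ with
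\[
O\ep_\cC=\om_{O\cC}.
\]
If $h$ is strict, then $\om_{\cB'}h$ and $(Th)\om_\cB$ are strict lifts of
$h$. By Lemma \ref{lift} they are equal and $\om_h=\id$. For $h=OE$ this says
that $O(\ep_{\cC'}E)=O((SOE)\ep_\cC)$, and then \eqref{N1} for $\theta=O\eta$
says that $O(\ep_{\cC'}\eta)=O((SO\eta)\ep_\cC)$. We may cancel $O$ by
Lemma \ref{orbit}. So $\ep$ is strictly 2-natural, which completes (1), and
$O\ep=\om O$ as pseudonatural transformations.

\subsection{$\ep'\colon SO\To\id$}
We conjugate $\om'_{O\cC}=(Q,q)$ by $\psi$. That is, we define a functor
$\alpha\colon TO\cC\to O\cC$ by
\[
\alpha(x^{(a)}):=ax,\qquad\alpha(u):=\psi_{b,y}\,(Qu)\,\psi_{a,x}\inv
\quad\text{for }u\colon x^{(a)}\to y^{(b)}.
\]
It is strict by \eqref{deg}, so by Lemma \ref{orbit} it equals $O\ep'_\cC$ for
a unique $\ep'_\cC\colon SO\cC\to\cC$. Since
$\alpha(\psi_{c,x^{(a)}})=\psi_{ca,x}\psi_{a,x}\inv=\psi_{c,ax}$, the functor
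$\ep'_\cC$ is strictly $G$-equivariant, which completes (2). By construction
there is a 2-isomorphism
\[
\kappa_\cC\colon\om'_{O\cC}\To O\ep'_\cC,\qquad
(\kappa_\cC)_{x^{(a)}}:=\psi_{a,x},
\]
whose component at $x^{(a)}$ has the required degree $q(x^{(a)})=a$.

Using \eqref{nat} and Lemma \ref{orbit}, define a 2-isomorphism
$\ep'_E\colon\ep'_{\cC'}(SOE)\To E\ep'_\cC$ by
\begin{equation}\label{transport}
O\ep'_E:=(OE)\kappa_\cC\bullet\kappa_{\cC'}\inv(TOE).
\end{equation}
At $x^{(a)}$, the component of $\ep'_E$ is
$(OE)(\psi_{a,x})\,\psi_{a,Ex}\inv=\rho_{a,x}$, and that of
$\ep'_{\cC'}(SO\eta)$ is $\psi_{a,E'x}\eta_x\psi_{a,Ex}\inv=\act{a}\eta_x$.
Hence the axioms \eqref{N1} and \eqref{N2} for $\ep'$ are just the definitions
\eqref{cell} and \eqref{comp}, and $\ep'$ is pseudonatural. Moreover
\eqref{transport} is the axiom \eqref{M} for $\kappa$, so $O\ep'\cong\om'O$.

\subsection{The remaining assertions}

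\subsubsection*{Verification of $(4)$}
Since $\om_{O\cC}x=x^{(1)}$ and $\psi_{1,x}=\id_x$, we have
$O(\ep'_\cC\ep_\cC)=\alpha\,\om_{O\cC}=\om'_{O\cC}\om_{O\cC}=\id$.
So $\ep'_\cC\ep_\cC=\id$ by Lemma \ref{orbit}. The components $\rho_{1,x}$ of
$(\ep'\ep)_E$ are also identities, whence $\ep'\ep=\id$. Next, $\kappa$ and
$\Xi$ give
\[
O(\ep\ep')=(\om O)(O\ep')\cong(\om O)(\om'O)\cong\id.
\]
By Lemma \ref{orbit} the components of this modification come from unique
2-isomorphisms $\ep_\cC\ep'_\cC\To\id$ in $\Cat$, which satisfy \eqref{M}
because their images do.

\subsubsection*{Verification of $(5)$}
The first identity is $\om'_{O\cC}\om_{O\cC}=\id$. For the second, put
$K:=O((S\om'_\cB)\ep_{S\cB})=(T\om'_\cB)\om_{T\cB}$. Then $K$ is strict, and
\eqref{nat} gives
\[
\om'_\cB K=\om'_\cB\,\om'_{T\cB}\,\om_{T\cB}=\om'_\cB.
\]
Hence $K=\id$ by Lemma \ref{lift}, and $(S\om'_\cB)\ep_{S\cB}=\id$ by
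Lemma \ref{orbit}. Theorem \ref{main}, and with it Theorem \ref{short}, is
proved. \qed

\begin{rmk}\label{explicit}
Unwinding the definitions recovers the formulas of \cite[\S8]{As2}.
For $f\in\cB^a(x,y)$ we have $\om_\cB f=f\psi_{a,x^{(1)}}$. The functor
$\ep_\cC$ is $x\mapsto x^{(1)}$, $f\mapsto f$, with the equivariance
isomorphisms $\psi_{a,x}\colon x^{(a)}\to(ax)^{(1)}$. Finally $\ep'_\cC$ sends
$f\psi_{b\inv a,x}\colon x^{(a)}\to y^{(b)}$ to $\act{b}f\colon ax\to by$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{As1} H.~Asashiba,
\emph{A generalization of Gabriel's Galois covering functors and derived
equivalences}, J. Algebra \textbf{334} (2011), 109--149; arXiv:0807.4706.

\bibitem{As2} H.~Asashiba,
\emph{A generalization of Gabriel's Galois covering functors II:
2-categorical Cohen-Montgomery duality}, Appl. Categ. Structures
\textbf{25} (2017), 155--186; arXiv:0905.3884.

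\bibitem{As3} H.~Asashiba,
\emph{Categories and Representation Theory: With a Focus on 2-Categorical
Covering Theory}, Math. Surveys Monogr. \textbf{271}, Amer. Math. Soc., 2022.

\bibitem{AsPa} H.~Asashiba and S.~Pan,
\emph{Cohen-Montgomery duality for bimodules and singular equivalences of
Morita type}, arXiv:2408.03280.

\bibitem{BrEl} J.~Brundan and A.~P.~Ellis,
\emph{Monoidal supercategories}, Comm. Math. Phys. \textbf{351} (2017),
1045--1089; arXiv:1603.05928.

\bibitem{CiMa} C.~Cibils and E.~N.~Marcos,
\emph{Skew category, Galois covering and smash product of a $k$-category},
Proc. Amer. Math. Soc. \textbf{134} (2006), 39--50.

\bibitem{CoMo} M.~Cohen and S.~Montgomery,
\emph{Group-graded rings, smash products, and group actions},
Trans. Amer. Math. Soc. \textbf{282} (1984), 237--258.

\bibitem{Da} J.~Davies,
\emph{Categories graded by group homomorphisms}, arXiv:2602.05990.

\bibitem{Gr} J.~Grant,
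\emph{Serre functors and graded categories}, arXiv:2007.01817.

\bibitem{Ke} B.~Keller,
\emph{On triangulated orbit categories}, Doc. Math. \textbf{10} (2005),
551--581.

\bibitem{Ta} D.~Tamaki,
\emph{The Grothendieck construction and gradings for enriched categories},
arXiv:0907.0061.

\end{thebibliography}

\end{document}
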